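\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\ZF{Z_{\rm F}}
\def\tZ{\widetilde Z}
\def\qed{\hfill\rule{5pt}{5pt}\medskip}
\def\pf{\noindent{\bf Proof: }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\title{\sf Defining Relations of the Centre of $\cU_q(gl(m|n))$ and
$\cU_q(sl(m|n))$ at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a root of unity, the Casimir operators of a quantum superalgebra become
algebraic over the central powers of its generators. Abdesselam, Arnaudon and
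Bauer found the resulting equations for $\cU_q(sl(2|1))$ with $q$ of odd order.
We give an explicit finite presentation of the whole centre of $\cU_q(gl(m|n))$,
for all $m,n\geq1$ and every root of unity $q\neq\pm1$, and deduce one for
$\cU_q(sl(m|n))$, $m\neq n$. The relations among the Casimir operators say that
certain products of shifts of a single generating series are polynomials. In
suitable generators they are quadratic. We also prove that the centre is a free
module over the Frobenius centre, hence Cohen--Macaulay, and that at odd order
it is never Gorenstein.
\end{abstract}

\section{Introduction}

A quantum enveloping algebra at a root of unity has two families of central
elements: the deformed Casimir operators, and certain powers of the root vectors
and Cartan generators. Their values on an irreducible representation are not
independent, and a parametrization of central characters requires the equations
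that link them.

For a simple Lie algebra, the centre was described in \cite{DK,DKP} at odd order
and in \cite{Tan} at even order; see also \cite{LTV}. At odd order it is a
complete intersection, with one equation for each fundamental Casimir operator.
Two of these equations were made explicit for $\cU_q(sl(N))$ in \cite{AB}.

For superalgebras, the Casimir operators already satisfy relations among
themselves when $q$ is generic. The generic centre is determined in \cite{LWY},
and presentations of the associated rings of supersymmetric polynomials are given
in \cite{Ser}. At roots of unity, the Harish-Chandra theorem of \cite{BY} concerns
the quotient in which the root vectors are nilpotent, while \cite{AAY} studies
the central subalgebra generated by their powers. For enveloping superalgebras
in prime characteristic, the fraction field of the centre is found in \cite{WZS}.
The work closest to ours is that of Abdesselam, Arnaudon and Bauer \cite{AAB},
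who obtained the relations between the two families for $\cU_q(sl(2|1))$ at odd
order.

The purpose of this paper is to write down the relations in every rank and at
every order, and to prove that they generate the whole ideal of relations. They
are indexed by the subsets of a cyclic group. The three kinds of relations in
\cite{AAB} come from subsets with one element, subsets with two elements, and the
full group. In higher rank, larger subsets are needed. We do not treat the
orthosymplectic and exceptional superalgebras, and for $m=n$ we treat only
$gl(n|n)$.

Section \ref{sect:def} contains the definitions and the statements. In section
\ref{sect:even}, we find the relations in the centre of the even subalgebra. In
section \ref{sect:ind}, induced representations are used to embed the centre of
the superalgebra in that of the even subalgebra and to constrain its image.
Section \ref{sect:lambda} gives a presentation of the commutative ring defined by
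this constraint; this is where completeness of the relations is proved. The
theorems are deduced in section \ref{sect:proof} and specialized to $sl(m|n)$ in
section \ref{sect:sl}. The facts that we need about root vectors are collected in
an appendix.

\section{Quantum superalgebra $\cU_q(gl(m|n))$ and its centre\label{sect:def}}

Let $m,n\geq1$ and $N=m+n$. We call $\{1,\dots,m\}$ and $\{m+1,\dots,N\}$ the two
blocks, and put $q_i=q$ on the first and $q_i=q^{-1}$ on the second. For
indeterminate $q$, the superalgebra $\cU_q(gl(m|n))$ has commuting generators
$K_i^{\pm1}$ ($1\leq i\leq N$) and generators $e_j,f_j$ ($1\leq j<N$), of which
only $e_m,f_m$ are odd. They satisfy
\begin{gather*}
K_ie_jK_i^{-1}=q_i^{\delta_{ij}-\delta_{i,j+1}}e_j,\qquad
K_if_jK_i^{-1}=q_i^{\delta_{i,j+1}-\delta_{ij}}f_j,\\
[e_i,f_j]=\delta_{ij}\frac{K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1}}{q_i-q_i^{-1}},
\end{gather*}
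and the Serre relations \cite{Zh}. Brackets are supercommutators. The root
vectors are $E_{i,i+1}=e_i$, $F_{i,i+1}=f_i$ and
\[
E_{i,j+1}=E_{ij}e_j-q_j^{-1}e_jE_{ij},\qquad
F_{i,j+1}=f_jF_{ij}-q_jF_{ij}f_j\qquad(i<j).
\]
Ordered monomials in the $F_{ij}$, $K_i^{\pm1}$, $E_{ij}$, with each odd factor
occurring at most once, form a Poincar\'e--Birkhoff--Witt (PBW) basis. Its
structure constants are regular for $q\neq0,\pm1$.

From now on $q\neq\pm1$ is a complex root of unity, and $\cU$ is the
$\CC$-algebra obtained by specializing these constants. The subalgebra $\cU_0$ is
generated by the even generators. We put
\[
\zeta=q^2,\qquad \ell=\text{order of }\zeta,\qquad \eta=q^\ell .
\]
If $q$ has odd order, then $\ell$ is odd and $\eta=1$. Otherwise $\eta=-1$. The
centre of an algebra is denoted by $Z(\cdot)$.

To treat both cases together, we grade $\cU$ by $(\ZZ/2)^N$, with basis
$\epsilon_1,\dots,\epsilon_N$:
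\begin{equation}\label{eq:grading}
\deg K_i=\epsilon_i,\qquad\deg e_i=\epsilon_{i+1},\qquad\deg f_i=\epsilon_i .
\end{equation}
Let $\cV\subset\cU$ and $\cV_0\subset\cU_0$ be the components of degree zero.
Every other component is obtained from these by multiplying by a monomial in the
$K_i$. Twists of this kind are used for ordinary quantum groups in \cite{DD,LTV}.

\subsection{The two families of central elements}

Define block diagonal triangular matrices $L^\pm$ by
\[
L^\pm_{ii}=K_i^{\pm1},\qquad L^+_{ij}=(q_i-q_i^{-1})E_{ij}K_i,\qquad
L^-_{ji}=-(q_i-q_i^{-1})K_i^{-1}F_{ij}
\]
for $i<j$ in the same block, the other entries being zero. With
$\Omega_j=K_1\cdots K_j$, put
\begin{equation}\label{eq:X}
X^\pm_{ij}=\Omega_{i-1}^\ell\,(L^\pm_{ij})^\ell\,\Omega_j^{-\ell}.
\end{equation}
Thus $X^+_{ii}=1$ and $X^-_{ii}=K_i^{-2\ell}$. These elements are central in $\cV$
(Lemma \ref{lem:powers}). Let $Z_0$ be the algebra generated by them and the
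$K_i^{2\ell}$, and define
\begin{equation}\label{eq:PQ}
P(z)=\det\,(X^+_{ij}-zX^-_{ij})_{i,j\leq m},\qquad
Q(z)=\det\,(X^+_{ij}-zX^-_{ij})_{i,j>m}.
\end{equation}
We write $P_i$, $Q_i$ for their coefficients.

The Frobenius centre $\ZF\subset Z(\cU)$ is defined as follows. At odd order it
is generated by the $K_i^{\pm\ell}$ and the $\ell$-th powers of the even root
vectors. At even order it consists of the elements of $Z_0$ that commute with all
the $K_i$. These are spanned by the monomials in the $X^\pm_{ij}$ and
$(X^-_{ii})^{-1}$ in which each index occurs an even number of times.

To describe the second family, attach to a highest weight vector the eigenvalues
\begin{equation}\label{eq:xy}
x_i=q^{2i-2m}K_i^{-2}\quad(1\leq i\leq m),\qquad
y_j=q^{2-2j}K_{m+j}^{-2}\quad(1\leq j\leq n).
\end{equation}
Let $A$ be the ring of Laurent polynomials that are symmetric in the $x_i$ and
symmetric in the $y_j$. We put
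\[
a(u)=\prod_i(1-x_iu),\quad b(u)=\prod_j(1-y_ju),\quad
\frac{a(u)}{b(u)}=\sum_{p\geq0}h_pu^p,\quad \Delta=\prod_{i,j}(y_j-x_i),
\]
and $h_p=0$ for $p<0$. Let $B\subset A$ consist of the functions of the
$x_i^\ell$ and $y_j^\ell$. Then $A$ is free over $B$ of rank $\ell^N$. We make
$Z_0$ a $B$-algebra by sending $\prod_i(1-x_i^\ell z)$ and $\prod_j(1-y_j^\ell z)$
to $P(z)$ and $Q(z)$, and we denote these two products by $P$ and $Q$ as well.

For indeterminate $q$, the quantum supertrace attaches to each finite dimensional
weight module a central element. Its eigenvalue at highest weight $\lambda$ is the
supercharacter of the module evaluated at $q^{2(\lambda+\rho)}$ \cite{ZG}. Apply
this to the $p$-th exterior power of the dual vector representation. After
multiplying by a sign and a power of $q$, we get a Casimir operator $\cC_p$ with
eigenvalue $h_p$. We shall see in section \ref{sect:ind} that it specializes to a
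central element of $\cU$ lying in $\cV$. We set
\begin{equation}\label{eq:G}
R(u)=1+\sum_{p\geq1}\cC_pu^p,\qquad
G_S(u)=Q(u^\ell)\prod_{s\in S}R(\zeta^su)\qquad(S\subset\ZZ/\ell).
\end{equation}

\subsection{The relations}

\begin{theo}\label{th:main}
The centre of $\cV$ is the commutative $Z_0$-algebra with generators $\cC_p$,
$p\geq1$, and defining relations
\begin{align}
&G_S(u)\text{ is a polynomial of degree at most }m|S|+n(\ell-|S|)
\qquad(S\subset\ZZ/\ell),\label{eq:R1}\\
&G_{\ZZ/\ell}(u)=P(u^\ell).\label{eq:R2}
\end{align}
At odd order, the centre of $\cU$ has the same presentation over $\ZF$.

Together with (\ref{eq:R2}), it suffices to impose (\ref{eq:R1}) for
$|S|\leq n+1$. If $\ell\geq n+2$, it does not suffice to impose it for
$|S|\leq n$.
\end{theo}

This presentation has a finite quadratic form. Take as generators the
coefficients of polynomials $G_S$ with the degree bounds (\ref{eq:R1}) and
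constant term $1$. The relations are then
\begin{equation}\label{eq:quad}
\begin{gathered}
G_S(u)\,G_T(u)=G_{S\cup T}(u)\,G_{S\cap T}(u),\qquad G_{S+1}(u)=G_S(\zeta u),\\
G_\emptyset(u)=Q(u^\ell),\qquad G_{\ZZ/\ell}(u)=P(u^\ell).
\end{gathered}
\end{equation}
Indeed, $G_\emptyset$ is an invertible power series, and with
$R=G_{\{0\}}/G_\emptyset$ the equations (\ref{eq:quad}) give back (\ref{eq:G}) by
induction on $|S|$.

At even order, $Z(\cU)$ has further generators. One of them is
$\kappa=K_1\cdots K_mK_{m+1}^{-1}\cdots K_N^{-1}$.

\begin{theo}\label{th:even}
Let $q$ have even order. There are central elements $\cS(f)$, depending
$B$-linearly on $f\in A$, such that $Z(\cU)$ is the commutative $\ZF$-algebra
generated by the $\cC_p$, by $\kappa$, and by the $\cS(f)$ for $f$ in a $B$-basis
of $A$, with defining relations (\ref{eq:R1}), (\ref{eq:R2}) and
\begin{equation}\label{eq:R3}
\begin{gathered}
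\kappa^2\left\langle\frac{x_1\cdots x_m}{y_1\cdots y_n}\right\rangle
=q^{n(n-1)-m(m-1)},\qquad \cC_p\,\cS(f)=\cS(h_pf),\\
\cS(f)\,\cS(f')=\left\langle x_1\cdots x_m\,\Delta^2ff'\right\rangle .
\end{gathered}
\end{equation}
\end{theo}

Here $\langle\varphi\rangle$ is obtained by writing $\varphi$ as a polynomial in
the $h_p$ over $B$ and replacing $h_p$ by $\cC_p$. The explicit expressions are
(\ref{eq:BR}) and (\ref{eq:ber}) below.

\begin{theo}\label{th:free}
$Z(\cV)$ is free over $Z_0$ of rank $\ell^N$. The centre $Z(\cU)$ is free over
$\ZF$, of rank $\ell^N$ at odd order and $4\ell^N$ at even order. Both centres are
Cohen--Macaulay. The ring $Z(\cV)$ is a complete intersection for $\ell=2$ and is
not Gorenstein for $\ell\geq3$. At odd order, $Z(\cU)$ is not Gorenstein.
\end{theo}

In particular, at odd order no choice of generators makes the centre a complete
intersection, as it is for ordinary quantum groups.

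\section{$\cU_q(gl(m)\oplus gl(n))$ at roots of unity\label{sect:even}}

At odd order, the structure of the centre of $\cU_0$ is essentially that found in
\cite{DKP}. We need it in the coordinates (\ref{eq:X}) and at all orders, so we
give a proof. Identities like those of Proposition \ref{prop:norm} appear in
\cite{AB} and, for averaged monodromy matrices, in \cite{Tar}.

\subsection{Relations in the centre}

We discuss the first block. The second is treated in the same way, with $q^{-1}$
in place of $q$. Let $\mathcal O_q$ be the quantum coordinate algebra of $GL(m)$.
Its generators $t_{ij}$ satisfy, for $i<j$ and $c<d$,
\[
t_{ic}t_{id}=q\,t_{id}t_{ic},\quad t_{ic}t_{jc}=q\,t_{jc}t_{ic},\quad
[t_{id},t_{jc}]=0,\quad [t_{ic},t_{jd}]=(q-q^{-1})t_{id}t_{jc}.
\]
The maps $t_{ij}\mapsto L^\pm_{ij}$ are homomorphisms $\mathcal O_q\to\cU_0$
\cite{FRT}. For a finite dimensional comodule $M$ with a weight basis, let
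$L_M^\pm$ be the images of its matrix of coefficients, and put
\[
c_M=\tr\left(q^{2\rho}(L_M^-)^{-1}L_M^+\right),
\]
where $q^{2\rho}$ acts on the weight $\mu$ by $q^{\sum_i(m+1-2i)\mu_i}$.

For indeterminate $q$, the element $c_M$ is central \cite{Dri,FRT}, and central
elements of $\cU_0$ are determined by their eigenvalues on highest weight vectors.
Identifying them with these eigenvalues, we have by triangularity
\begin{equation}\label{eq:char}
c_M=\chi_M(q^{1-m}x_1^{-1},\dots,q^{1-m}x_m^{-1}),
\end{equation}
where $\chi_M$ is the character of $M$. The degree zero component of $c_M$ is
central with the same eigenvalue, so $c_M$ has degree zero. Exterior powers of the
vector comodule and the inverse determinant are defined over $\ZZ[q^{\pm1}]$, so
their elements $c_M$ can be specialized. Using both blocks, we obtain a
homomorphism $A\to Z(\cU_0)\cap\cV_0$ at the root of unity. We denote elements of
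$A$ and their images by the same letters.

\begin{prop}\label{prop:norm}
In $\cV_0$, the determinants (\ref{eq:PQ}) are equal to $\prod_i(1-x_i^\ell z)$
and $\prod_j(1-y_j^\ell z)$.
\end{prop}

\pf We first note that (\ref{eq:char}) holds for every comodule at the root of
unity. Indeed, $c_M$ is additive in exact sequences. Simple comodules are
determined by their highest weights \cite{PW}, so their characters are linearly
independent. Hence $c_M$ is an additive function of $\chi_M$. The formula holds by
specialization for tensor products of exterior powers and inverse determinants,
and their characters span all characters over $\ZZ$.

Put $\varepsilon=q^{\ell^2}=\pm1$. Since $1+\zeta+\dots+\zeta^{\ell-1}=0$, the
elements $t_{ij}^\ell$ satisfy the quantum matrix relations with parameter
$\varepsilon$. The terms of the coproduct $\sum_kt_{ik}\otimes t_{kj}$
$\zeta$-commute, so the coproduct of $t_{ij}^\ell$ is
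$\sum_kt_{ik}^\ell\otimes t_{kj}^\ell$. Therefore the minors
\[
\sum_{w\in\mathfrak S_k}(-\varepsilon)^{{\rm inv}(w)}\,
t_{i_1j_{w(1)}}^\ell\cdots t_{i_kj_{w(k)}}^\ell
\qquad(i_1<\dots<i_k,\ \ j_1<\dots<j_k)
\]
are the coefficients of a comodule $M$. Its character is the $k$-th elementary
symmetric function of the $\ell$-th powers of the variables, and $q^{2\rho}$ acts
on it by the scalar $\eta^{k(m-1)}$.

Consider now a product $X^\pm_{i_1j_1}\cdots X^\pm_{i_kj_k}$ with increasing row
indices and distinct column indices. Move the factors $\Omega_{i_s-1}^\ell$ to the
left and the factors $\Omega_{j_r}^{-\ell}$ to the right. A pair $r<s$ contributes
$\varepsilon$ to the power
\[
[i_r<i_s]+[j_r<i_s]+[i_s\leq j_r]+[j_s<j_r]\equiv[j_s<j_r]\pmod2,
\]
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. Hence
$\bigwedge^kX^\pm=D_1L_M^\pm D_2$, where $D_1,D_2$ are diagonal matrices of
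monomials in the $K_i$ that do not depend on the sign $\pm$. The diagonal entries
of $(L_M^-)^{-1}L_M^+$ have weight zero, so they commute with the $K_i$. This gives
\[
c_M=\eta^{k(m-1)}\tr{\textstyle\bigwedge^k}\left((X^-)^{-1}X^+\right).
\]
By (\ref{eq:char}), the first block of $(X^-)^{-1}X^+$ has the characteristic
polynomial with roots $x_i^{-\ell}$. Passing to the inverse matrix and using
$\det X^+=1$ proves the claim. \qed

\subsection{Centre of $\cV_0$}

By the PBW basis, $Z_0$ is a polynomial ring in the non-zero off-diagonal entries
of $X^\pm$ over the Laurent polynomials in the $K_i^{2\ell}$. Moreover $\cV_0$ and
$\cV$ are free over $Z_0$, of ranks $\ell^{m^2+n^2}$ and $4^{mn}\ell^{m^2+n^2}$.
The Gauss decomposition $g=(X^+)^{-1}X^-$ identifies $\Spec Z_0$ with an open
subset of $GL(m)\times GL(n)$ containing the diagonal matrices. The map
$\Spec Z_0\to\Spec B$ takes the characteristic polynomials of the two blocks
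of $g$.

The characteristic polynomial map on matrices is flat, with irreducible normal
fibres \cite{Kos}. Each fibre over $\Spec B$ contains a diagonal matrix. Hence:
\begin{itemize}
\item[$(*)$] $Z_0$ is faithfully flat over $B$. For every smooth affine domain $D$
with a homomorphism $B\to D$, the ring $Z_0\otimes_BD$ is a normal domain.
\end{itemize}

\begin{prop}\label{prop:even}
The centre of $\cV_0$ is $\tZ=Z_0\otimes_BA$.
\end{prop}

\pf Proposition \ref{prop:norm} gives a homomorphism $\tZ\to Z(\cV_0)$. It is
injective, because $\tZ$ is a domain integral over $Z_0$ and $Z_0$ embeds. The
algebra $Z(\cV_0)$ is finite and torsion free over $Z_0$, and $\tZ$ is normal of
rank $\ell^N$. So it is enough to show that $Z(\cV_0)$ has rank at most $\ell^N$.
The centre is the kernel of a map of free $Z_0$-modules, so its rank is at most the
dimension of the centre of any fibre of $\cV_0$.

Take the fibre at a generic diagonal $g$. Let $\nu=(m^2+n^2-N)/2$ be the number of
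even positive roots. A Verma module over $\cU_0$ with highest vector $v$, divided
by the images of the $F_{ij}^\ell$, has dimension $\ell^\nu$. Any non-zero vector
of this quotient is sent to a non-zero multiple of the lowest vector by some
monomial in the $F_{ij}$: apply Lemma \ref{lem:pairing} to a weight component of
least depth. For generic highest weight, Lemma \ref{lem:refl} sends the lowest
vector back to a non-zero multiple of $v$. Multiplying these monomials by suitable
$K_i$, we may take them in $\cV_0$. The module is thus simple over $\cV_0$.

Multiplying the eigenvalues of the $K_i^2$ on $v$ by powers of $\zeta$ gives
$\ell^N$ such modules over the point $g$, and they are distinguished by $A$. Since
$\ell^N\ell^{2\nu}=\ell^{m^2+n^2}$, the fibre is a product of $\ell^N$ matrix
algebras. \qed

\section{Induced representations and central elements\label{sect:ind}}

\subsection{The universal induced module}

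In this section $\beta$ runs over the odd positive roots. By the PBW basis,
$E_\beta\,\cU_0\subset\sum_{\beta'}\cU_0E_{\beta'}$. Hence
\[
\cK=\cU\Big/\sum_\beta\cU E_\beta
\]
is a $(\cU,\cU_0)$-bimodule. It is free over $\cU_0$ on the $2^{mn}$ ordered
products $F_I$ of distinct $F_\beta$, and it is graded by the level $|I|$.
Multiply each basis vector by a monomial in the $K_i$ so that it has degree zero
for (\ref{eq:grading}). The left action then gives a homomorphism
\[
\Phi:\cU\longrightarrow\Mat_{2^{mn}}(\cU_0)
\]
which preserves the grading (\ref{eq:grading}).

The factor $\Delta$ in the next statement is the one that governs the simplicity of
Kac modules \cite{Zh,CZ}.

\begin{prop}\label{prop:kac}
The map $\Phi$ is injective, and its image contains
$\Delta\Mat_{2^{mn}}(\cU_0)$.
\end{prop}

\pf Let $E_*$ and $F_*$ be the products of all the $E_\beta$ and of all the
$F_\beta$, ordered as in Lemma \ref{lem:refl}. Take $q$ indeterminate for the
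moment, and let $i\neq m$. The PBW basis and a comparison of weights give
$[f_i,E_*]=0$ and $e_iE_*=cE_*e_i$ for a scalar $c$. Since $E_*$ commutes with
$K_iK_{i+1}^{-1}$, it commutes with $[e_i,f_i]$, and so $c=1$. The same holds for
$F_*$. Thus $E_*F_*$ commutes with $\cU_0$, and its class in $\cK$ is a central
element $\Delta_*$ of $\cU_0$.

Lemma \ref{lem:refl} gives the eigenvalue of $\Delta_*$ as a product over the odd
roots. When the root $(i,m+j)$ is reached, the eigenvalues of $K_i$ and $K_{m+j}$
have been multiplied by $q^{1-j}$ and $q^{i-m}$. So $K_i^2K_{m+j}^{-2}$ has the
value $y_j/x_i$, and this root contributes $K_iK_{m+j}(y_j-x_i)/(q-q^{-1})$, up to
a power of $q$. Therefore $\Delta_*$ is $\Delta$ times a central unit of $\cU_0$,
and this remains true at the root of unity.

By Lemma \ref{lem:pairing}, there are polynomials $F_J^\vee$ in the $F_\beta$,
homogeneous of degree $mn-|J|$, with $F_J^\vee F_{J'}=\delta_{JJ'}F_*$ for
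$|J'|=|J|$. The class of $E_*F_J^\vee F_{J'}$ in $\cK$ is zero for $|J'|>|J|$,
because $F_J^\vee F_{J'}=0$. It is also zero for $|J'|<|J|$, because its level is
negative. So for $w\in\cU_0$, the element $F_IwE_*F_J^\vee$ sends $F_{J'}$ to
$\delta_{JJ'}F_Iw\Delta_*$. This proves the second assertion.

In $\tZ$, the element $\Delta$ divides the resultant of $P$ and $Q$, which is a
non-zero element of $Z_0$. Hence $\Phi:\cV\to\Mat_{2^{mn}}(\cV_0)$ is a map of free
$Z_0$-modules of equal rank with torsion cokernel. It is therefore injective.
Injectivity on the other components of $\cU$ follows on multiplying by the
$K_i$. \qed

The last paragraph also shows that $\Delta$ is not a zero divisor in $\cU_0$. If
$c$ is central in $\cU$, then $\Phi(c)$ commutes with $\Delta\Mat(\cU_0)$, hence
with $\Mat(\cU_0)$. So $\Phi(c)$ is a scalar matrix $\gamma(c)$. The same argument
applies to $\cV$. We obtain injective homomorphisms
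\[
\gamma:Z(\cU)\to Z(\cU_0),\qquad\gamma:Z(\cV)\to\tZ,\qquad\text{with}\quad
c-\gamma(c)\in\sum_\beta\cU E_\beta .
\]
By Proposition \ref{prop:kac}, their images contain $\Delta Z(\cU_0)$ and
$\Delta\tZ$.

We can now specialize the Casimir operators. For indeterminate $q$, the operator
$\cC_p$ acts on $\cK$ as the scalar $h_p$, which is regular at the root of unity.
If $\cC_p$ had a pole there, its leading coefficient would be a non-zero element of
$\ker\Phi$. So $\cC_p$ is regular, and $\gamma(\cC_p)=h_p$. It lies in $\cV$
because $h_p\in\cV_0$.

\subsection{The constraint from atypical representations}

Write $A_{m,n}$ for $A$ when the numbers of variables matter. Let
\[
\res:A\to D=A_{m-1,n-1}[t^{\pm1}]
\]
be the substitution $x_m=y_n=t$. Its kernel is $\Delta A$. Let $\sigma$ be the
automorphism $t\mapsto\zeta t$ of $D$, and define
\begin{equation}\label{eq:Lambda}
\Lambda=\{f\in A:\ \sigma(\res f)=\res f\}.
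\end{equation}
This ring contains $B$, $\Delta A$ and the $h_p$. The maps $\res$ and $\sigma$ are
$B$-linear. By flatness, $Z_0\otimes_B\Lambda$ is the subring of $\tZ$ defined by
the same equation in $Z_0\otimes_BD$.

\begin{prop}\label{prop:glue}
(i) $\gamma(Z(\cV))\subset Z_0\otimes_B\Lambda$.

(ii) Suppose that $\eta=-1$, that $c\in Z(\cU)$, and that
$\gamma(c)=\Omega_m^{-1}f$ with $f\in\tZ$. Then $f\in\Delta\tZ$.
\end{prop}

\pf Multiply the $E_\beta$ and $F_\beta$ by monomials in the $K_i$ so that they lie
in $\cV$. For a simple $\cV_0$-module $M$, let $\cK(M)=\bigoplus_IF_I\otimes M$ be
the induced $\cV$-module, formed with the degree zero part of $\cK$. Call a vector
of level one singular if all the $E_\beta$ annihilate it. The singular vectors form
a $\cV_0$-submodule. It is the kernel, on $M^{mn}$, of a matrix
$\Theta\in\Mat_{mn}(\cV_0)$ that does not depend on $M$.

Let $\Sigma\subset\Spec Z_0$ be the zero set of the determinant of $\Theta$,
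regarded as a $Z_0$-linear endomorphism of $\cV_0^{mn}$. A matrix over a finite
dimensional algebra is invertible if and only if it is invertible on every simple
module. So $g\in\Sigma$ if and only if $\cK(M)$ has a non-zero singular vector for
some simple $M$ lying over $g$. The set $\Sigma$ is not empty, since $f_m\otimes1$
is singular when $M$ is trivial.

By $(*)$, $H=\Spec(Z_0\otimes_BD)$ is an irreducible variety. It is finite over
$\Spec Z_0$, and its image $H_0$ is the irreducible hypersurface on which $P$ and
$Q$ have a common root. If $\Delta\neq0$ on $M$, then $\cK(M)$ is simple by
Proposition \ref{prop:kac}. A non-zero singular vector would generate a proper
submodule, so there is none. Thus $\Sigma\subset H_0$. Since $\Sigma$ is non-empty
and defined by one equation, $\Sigma=H_0$.

Let $g$ lie in the dense open subset of $H_0$ where $\gcd(P,Q)$ has degree one.
Choose $M$ over $g$ with non-zero singular vectors, and a simple $\cV_0$-submodule
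$M'$ consisting of such vectors. On $M$, the polynomials $a(u)$ and $b(u)$ have a
greatest common divisor $1-tu$ of degree exactly one. So the central character of
$M$ comes from a point $\xi$ of $H$.

An element $c\in Z(\cV)$ acts on all of $\cK(M)$ by the scalar $\gamma(c)(\xi)$. On
$M'$ it acts as $\gamma(c)\in\cV_0$ does. Taking $c\in Z_0$ and $c=\cC_p$, we see
that $M'$ has the same $g$ and the same ratio $a/b$ as $M$. Only the common factor
$1-tu$ can differ. Now $x_1\cdots x_m$ is a constant multiple of $\Omega_m^{-2}$,
whose eigenvalue at level one is $\zeta$ times its eigenvalue at level zero. Hence
$M'$ corresponds to the point $\sigma\xi$ obtained by replacing $t$ by $\zeta t$,
and
\[
\gamma(c)(\sigma\xi)=\gamma(c)(\xi).
\]
The points $\xi$ so obtained have dense image in $H_0$, so they are dense in $H$.
This proves (i).

For (ii), the element $c'=\Omega_mc$ lies in $\cV$ and satisfies
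$c'F_\beta=q^{-1}F_\beta c'$. It acts by $f(\xi)$ at level zero, hence by
$q^{-1}f(\xi)$ at level one. On $M'$ it acts by $f(\sigma\xi)$. So
$\sigma(\res f)=q^{-1}\res f$. As $\sigma^\ell=1$ and $q^\ell=-1$, we get
$\res f=0$, and $f\in\Delta\tZ$ by flatness. \qed

\section{Structure of the ring $\Lambda$\label{sect:lambda}}

We write $A^+$, $B^+$, $\Lambda^+$ for the subrings of polynomials. Thus
$B^+=\CC[P_1,\dots,P_m,Q_1,\dots,Q_n]$, and $A$, $B$, $\Lambda$ are recovered by
inverting $P_mQ_n$. For $0\leq r\leq\min(m,n)$, let
\[
\res_r:A^+\to A^+_{m-r,n-r}\otimes\CC[t_1,\dots,t_r]^{\mathfrak S_r}
\]
be the substitution $x_{m-r+i}=y_{n-r+i}=t_i$.

\subsection{Generators and relations}

Let $\cR$ be the commutative $B$-algebra generated by symbols $\cC_p$, $p\geq1$,
subject to (\ref{eq:R2}) and to (\ref{eq:R1}) for $|S|\leq n+1$. We put $\cC_0=1$
and $\cC_p=0$ for $p<0$. Under the substitution $\cC_p\mapsto h_p$,
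\begin{equation}\label{eq:Gab}
G_S(u)\longmapsto\prod_{s\in S}a(\zeta^su)\prod_{s\notin S}b(\zeta^su).
\end{equation}
So (\ref{eq:R2}) and all the relations (\ref{eq:R1}) hold in $\Lambda$, and we have
a homomorphism $\cR\to\Lambda$.

\begin{prop}\label{prop:pres}
The map $\cR\to\Lambda$ is an isomorphism.
\end{prop}

The first step is to turn the relations (\ref{eq:R1}) into determinantal ones. Put
$\delta=m-n$. For two sequences $\alpha,\beta$ of $k$ non-negative integers, define
\[
D_{\alpha\beta}(z)=
\det\Big(\sum_{e\geq0}\cC_{\alpha_i+\beta_j+\delta+1+e\ell}\,z^e\Big)_{1\leq i,j\leq k}.
\]

\begin{lemma}\label{lem:minors}
For $1\leq k\leq n+1$, the series $Q(z)D_{\alpha\beta}(z)\in\cR[[z]]$ is a
polynomial of degree at most $n-k$. In particular it is zero for $k=n+1$.
\end{lemma}

\pf Put $\tau=t^\ell$, $\widetilde R(t)=t^\delta R(1/t)$ and
$\widetilde Q(\tau)=\tau^nQ(1/\tau)$, and work in $\cR((t^{-1}))$. The relations say
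that $\widetilde Q(\tau)\prod_{s\in S}\widetilde R(\zeta^st)$ is a polynomial in $t$
whenever $|S|\leq n+1$. For $d\geq0$, let
\begin{equation}\label{eq:psi}
\psi_d(\tau)=\sum_{e\in\ZZ}\cC_{d+\delta+1+e\ell}\,\tau^{-e-1}
=\frac1{\ell\tau}\sum_{s\in\ZZ/\ell}(\zeta^st)^{d+1}\widetilde R(\zeta^st).
\end{equation}
Let $\phi_d$ be the sum of the terms with $e\geq0$, so that $\psi_d-\phi_d$ is a
polynomial in $\tau$. Put $\Xi=\det(\phi_{\alpha_i+\beta_j})$.

Apply the Cauchy--Binet formula to (\ref{eq:psi}). A minor of size $k'\leq k$ of the
matrix $(\psi_{\alpha_i+\beta_j})$ is $\tau^{-k'}$ times a $\CC[t]$-linear
combination of the products $\prod_{s\in S}\widetilde R(\zeta^st)$ with $|S|=k'$.
The determinant $\Xi$ is an $\cR[\tau]$-linear combination of such minors. Hence
$\tau^k\widetilde Q\,\Xi$ is a polynomial.

On the other hand, (\ref{eq:psi}) shows that $\tau\widetilde Q\psi_d$ is a
polynomial without constant term. So each $\widetilde Q\phi_d$ is a polynomial, and
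so is $\widetilde Q^k\,\Xi$. Since $\widetilde Q(0)=Q_n$ is invertible, $\tau^k$ and
$\widetilde Q^{k-1}$ generate the unit ideal of $\cR[\tau]$. Therefore
$\widetilde Q\,\Xi$ is a polynomial in $\tau$. With $z=1/\tau$ it equals
$z^{k-n}Q(z)D_{\alpha\beta}(z)$, which proves the lemma. \qed

We use the following facts about hook Schur functions \cite{BR}. Let $Y$ be the
polynomial ring in the symbols $\cC_p$, with its basis
$s_\lambda=\det(\cC_{\lambda_i-i+j})$ indexed by partitions. For any $m',n'\geq0$,
map $Y$ to $A^+_{m',n'}$ by $\cC_p\mapsto h_p$. The kernel is spanned by the
$s_\lambda$ with $\lambda_{n'+1}>m'$. Moreover, if $\mu$ and $\nu$ are partitions
with at most $n'$ and $m'$ parts, then
\begin{equation}\label{eq:BR}
\det(h_{\lambda_i-i+j})=(-1)^{|\nu|}\Delta\,s_\mu(y)\,s_\nu(x)
\quad\text{for}\quad
\lambda=(m'+\mu_1,\dots,m'+\mu_{n'},\nu_1^t,\nu_2^t,\dots).
\end{equation}
Here $\nu^t$ is the transposed partition and all functions are taken in $m'+n'$
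variables.

\medskip\noindent{\bf Proof of Proposition \ref{prop:pres}: }
We filter by the number of common roots of $a$ and $b$, as is done to find
generators for supersymmetric polynomials \cite{Ste,GMZ}. Let $r_0=\min(m,n)$. For
$0\leq r\leq r_0$, let $J_r$ be the kernel of $Y\to A^+_{m-r,n-r}$, and put
$J_{r_0+1}=Y$. These ideals increase with $r$. Let $I_r$ be the image of
$B^+\otimes J_r$ in $\cR$, and $\cR^+=I_{r_0+1}$. Since $\cR$ is obtained from
$\cR^+$ by inverting $P_mQ_n$, it is enough to prove that $\cR^+\to\Lambda^+$ is
bijective.

\paragraph{The ideal $I_0$ is zero.}
Let $\lambda_{n+1}>m$. In the first $n+1$ rows of the determinant $s_\lambda$, the
entries are $\cC_{\alpha_i+\beta_j+\delta+1}$ with $\alpha_i=\lambda_i-i-\delta\geq0$
and $\beta_j=j-1$. Every maximal minor of these rows is of the form
$D_{\alpha\beta}(0)$ with $k=n+1$, so it vanishes in $\cR$ by Lemma
\ref{lem:minors}. By Laplace expansion, $s_\lambda=0$ in $\cR$.

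\paragraph{Spanning $I_{r+1}/I_r$.}
Let primes refer to the variables $x_1,\dots,x_{m-r}$, $y_1,\dots,y_{n-r}$, and write
$A'=A^+_{m-r,n-r}$. By (\ref{eq:BR}), $J_{r+1}/J_r\simeq\Delta'A'$ as a $Y$-module.
Hence
\[
I_{r+1}/I_r=(B^+\otimes\Delta'A')/\mathcal N
\]
for some $B^+\otimes Y$-submodule $\mathcal N$. Define $c_i\in B^+\otimes A'$ by
\[
c(z)=\sum_{i\geq0}c_iz^i=Q(z)/Q'(z).
\]
We claim that $\Delta'A'c_i\subset\mathcal N$ for $i>r$. This is clear if $r=n$, so
let $k=n-r\geq1$.

In $A'$ the series $\widetilde R(t)$ becomes $\prod_i(t-x_i)/\prod_j(t-y_j)$. If
$\varrho_j$ is its residue at $y_j$, then $h_{d+\delta+1}=\sum_j\varrho_jy_j^d$ for
$d\geq0$. So the matrix defining $D_{\alpha\beta}$ becomes the product
\[
\big(y_j^{\alpha_i}\big)_{i,j}\cdot
{\rm diag}\Big(\frac{\varrho_j}{1-y_j^\ell z}\Big)\cdot
\big(y_j^{\beta_i}\big)_{j,i}.
\]
If $r<r_0$, the same product with one $x$ and one $y$ fewer has rank less than $k$.
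So in all cases the coefficients of $D_{\alpha\beta}$ lie in $J_{r+1}$. Take
$\beta=(k-1,\dots,0)$ and $\alpha=\mu+\beta$. The product of the $\varrho_j$ is
$\pm\Delta'$ divided by the square of the Vandermonde determinant of the $y_j$.
Therefore
\[
D_{\alpha\beta}(z)\longmapsto\pm\Delta'\,s_\mu(y)/Q'(z).
\]
Lemma \ref{lem:minors} now gives $\Delta's_\mu(y)c_i\in\mathcal N$ for $i>r$. The
identity $a'=(a'/b')\,b'$ shows that the $s_\mu(y)$ generate $A'$ as a $Y$-module.
The claim follows.

Next, multiply the relation (\ref{eq:R2}) by arbitrary elements of $J_{r+1}$. This
shows that $\mathcal N$ contains $\Delta'A'$ times each coefficient of
$P(z)-P'(z)c(z)$. Thus $\mathcal N\supset\Delta'\mathfrak a$, where $\mathfrak a$ is
the ideal of $B^+\otimes A'$ generated by these coefficients and by the $c_i$,
$i>r$. Modulo $\mathfrak a$ we have $P=P'c$ and $Q=Q'c$, with $c$ of degree at most
$r$. Consequently every element of $I_{r+1}/I_r$ has a representative
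\begin{equation}\label{eq:normal}
\Delta'\,\Psi(c_1,\dots,c_r),\qquad\Psi\text{ a polynomial with coefficients in }A'.
\end{equation}

\paragraph{Injectivity.}
The composite of $\cR^+\to A^+$ with $\res_r$ kills $I_r$. The induced map on
$B^+\otimes A'$ sends $c(z)$ to $\prod_i(1-t_i^\ell z)$, whose non-constant
coefficients are algebraically independent over $A'$. So the element
(\ref{eq:normal}) has non-zero image unless $\Psi=0$. The composite is therefore
injective on $I_{r+1}/I_r$. Since $I_0=0$, the map $\cR^+\to\Lambda^+$ is injective.

\paragraph{Surjectivity.}
Let $f\in\Lambda^+$ satisfy $\res_{r+1}f=0$, a condition that we regard as empty for
$r=r_0$. Then $\res_rf$ is divisible by $\Delta'$. By (\ref{eq:Lambda}), it is a
symmetric polynomial in the $t_i^\ell$. It is thus the image of an element
(\ref{eq:normal}). Subtracting from $f$ the image of an element of $I_{r+1}$, we may
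assume that $\res_rf=0$. Descending to $r=0$, where $\res_0$ is the identity,
finishes the proof. \qed

Formula (\ref{eq:BR}) expresses each element of $\Delta A$ through the $h_p$, once
denominators have been cleared by a power of $P_mQ_n$. The leading coefficient in
(\ref{eq:Gab}) for $S=\{0\}$ gives the other expression needed in Theorem
\ref{th:even}:
\begin{equation}\label{eq:ber}
\frac{x_1\cdots x_m}{y_1\cdots y_n}
=(-1)^{m-n}\,Q_n^{-1}\sum_{j=0}^nQ_j\,h_{m-n+(n-j)\ell}.
\end{equation}

\subsection{Freeness}

\begin{prop}\label{prop:free}
$\Lambda$ is a free $B$-module of rank $\ell^N$.
\end{prop}

\pf Consider the polynomial ring in variables $\xi_i,\theta_i$, $i\geq0$. Its part of
degree $m$ in the $\xi_i$ and degree $n$ in the $\theta_i$ is graded by the sum of the
indices, with finite dimensional pieces. Its graded dual is $A^+_{m,n}$: we pair $f$
with $\xi_{i_1}\cdots\xi_{i_m}\theta_{j_1}\cdots\theta_{j_n}$ by taking the
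coefficient of $x_1^{i_1}\cdots x_m^{i_m}y_1^{j_1}\cdots y_n^{j_n}$ in $f$.
Multiplication by
\[
w_k=\sum_{i+j=k}\xi_i\theta_j
\]
is dual to the map $f\mapsto f_k$, where $\res f=\sum_kf_kt^k$.

The equations $w_0=\dots=w_k=0$ define the jets of a plane node (compare \cite{GS}).
They say that the orders of vanishing of $\sum\xi_it^i$ and $\sum\theta_it^i$ add up
to more than $k$. Their zero set is thus a union of linear spaces of codimension
$k+1$. So the homogeneous elements $w_k$ form a regular sequence, and so do those with
$\ell\nmid k$. The Koszul complex of this subsequence is a resolution. Its dual in
bidegree $(m,n)$ is an exact sequence
\[
0\to\Lambda^+\to T^0\to T^1\to\dots\to T^{\min(m,n)}\to0,\qquad
T^r=A^+_{m-r,n-r}\otimes{\textstyle\bigwedge^r}W .
\]
Here $W$ is the span of the $t^k$ with $k>0$ and $\ell\nmid k$, and the differential
is $f\otimes\omega\mapsto\sum_{\ell\nmid k}f_k\otimes(t^k\wedge\omega)$.

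The space $W$ is a free $\CC[t^\ell]$-module, and the projection $\CC[t]\to W$ is
$\CC[t^\ell]$-linear. So the sequence is $B^+$-linear, with $B^+$ acting on $T^r$
through $\res_r$. Now $\bigwedge^rW$ is a graded direct summand of $W^{\otimes r}$,
which is finite and free over $\CC[t_1^\ell,\dots,t_r^\ell]^{\mathfrak S_r}$. Hence
$T^r$ is finite and free over
$B^+_{m-r,n-r}\otimes\CC[t_1^\ell,\dots,t_r^\ell]^{\mathfrak S_r}$. This is a
polynomial ring in $N-r$ variables, finite over $B^+$. So $T^r$ has depth $N-r$ as a
graded $B^+$-module.

Let $C^r$ be the kernel of the differential on $T^r$. The exact sequences
$0\to C^r\to T^r\to C^{r+1}\to0$ give ${\rm depth}\,C^r\geq N-r$, by descending
induction. Thus $\Lambda^+=C^0$ has depth $N$, and it is free by the
Auslander--Buchsbaum formula. Its rank is $\ell^N$ because
$\Delta A^+\subset\Lambda^+\subset A^+$. \qed

\section{Proof of the relations in the centre\label{sect:proof}}

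\noindent{\bf Proof of Theorem \ref{th:main}: }
The ring $\gamma(Z(\cV))$ is contained in $Z_0\otimes_B\Lambda$ by Proposition
\ref{prop:glue}. It contains $Z_0$ and the $h_p$, which generate
$Z_0\otimes_B\Lambda$ by Proposition \ref{prop:pres}. Hence
\begin{equation}\label{eq:centre}
Z(\cV)\simeq Z_0\otimes_B\Lambda\simeq Z_0\otimes_B\cR .
\end{equation}
This is the stated presentation with $|S|\leq n+1$. The remaining relations
(\ref{eq:R1}) hold by (\ref{eq:Gab}).

At odd order, $K_i^\ell$ is a central unit of degree $\epsilon_i$. The products of
distinct $K_i^\ell$ form a basis of $\cU$ over $\cV$, and of $\ZF$ over $Z_0$. So
$Z(\cU)=\ZF\otimes_{Z_0}Z(\cV)$.

Finally, let $\ell\geq n+2$. Choose non-zero numbers $x_i$ with $x_i^\ell\neq1$, and
put
\[
R(u)=\frac{(1-\zeta^{n+1}u)\prod_{i=1}^m(1-x_iu)}{\prod_{s=0}^n(1-\zeta^su)},\qquad
Q(z)=(1-z)^n,\qquad P(z)=\prod_i(1-x_i^\ell z).
\]
These $P$ and $Q$ are attained at a diagonal $g$. The relation (\ref{eq:R2}) holds,
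and so does (\ref{eq:R1}) for $|S|\leq n$. But for $S=\{0,-1,\dots,-n\}$ the function
$G_S$ has a pole at $u=1$. \qed

\noindent{\bf Proof of Theorem \ref{th:even}: }
The centre is graded by (\ref{eq:grading}). Conjugation by $K_k$ multiplies
$X_{ij}^\pm$ by $(-1)^{\delta_{ki}+\delta_{kj}}$ and fixes $A$. So the component of
degree zero of $Z(\cU)$ is $\ZF\otimes_B\Lambda$, by (\ref{eq:centre}).

Let $c\neq0$ be central of degree $\epsilon$. Then $\gamma(c)=K^\epsilon f$, where
$K^\epsilon$ is a monomial of that degree and $0\neq f\in\cV_0$. Both $\gamma(c)$ and
$f$ commute with $Z_0$, and $\cV_0$ is torsion free over $Z_0$. So $K^\epsilon$
commutes with all the $X^\pm_{ij}$, which means that $\epsilon$ is constant on each
block. Multiplying by the central unit $\kappa$ if necessary, we are left with the
degrees $0$ and $\epsilon_1+\dots+\epsilon_m$.

In the second case, $\gamma(c)=\Omega_m^{-1}f$. Since $\Omega_m$ is central in
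$\cU_0$, we have $f\in Z(\cU_0)\cap\cV_0=\ZF\otimes_BA$. By Proposition
\ref{prop:glue}(ii), $f$ is divisible by $\Delta$, and the quotient again commutes
with the $K_i$. Conversely, by Proposition \ref{prop:kac}, for each $f\in A$ there is
a central element $\cS(f)$ with
\[
\gamma(\cS(f))=q^{-m(m-1)/2}\,\Omega_m^{-1}\Delta f .
\]
We conclude that
\begin{equation}\label{eq:evendec}
Z(\cU)=\bigoplus_{j=0,1}\kappa^j\,
\Big(\ZF\otimes_B\Lambda\ \oplus\ \ZF\otimes_B\cS(A)\Big).
\end{equation}

The relations (\ref{eq:R3}) follow on applying $\gamma$ and using (\ref{eq:xy}).
Consider the abstract algebra defined in the theorem. By Proposition \ref{prop:pres},
its $\ZF$-subalgebra generated by the $\cC_p$ is a quotient of $\ZF\otimes_B\Lambda$.
The element (\ref{eq:ber}) is a unit of $\Lambda$, so $\kappa^2$ lies in this
subalgebra. The other two relations (\ref{eq:R3}) then show that the abstract algebra
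is spanned by the images of the four summands of (\ref{eq:evendec}). Its map onto
$Z(\cU)$ is therefore bijective. \qed

\noindent{\bf Proof of Theorem \ref{th:free}: }
Freeness and the ranks follow from Proposition \ref{prop:free}, (\ref{eq:centre}) and
(\ref{eq:evendec}). The base rings are regular, or are invariants of a finite group
acting on a regular ring. They are therefore Cohen--Macaulay, and so are the centres.

For $\ell=2$, the presentation (\ref{eq:quad}) has $N$ generators, the coefficients of
$G=G_{\{0\}}$. It has $N$ relations, the coefficients of $G(u)G(-u)=P(u^2)Q(u^2)$.
Since $Z(\cV)$ is finite and free over $Z_0$, it is a complete intersection.

Let $\ell\geq3$. A finite free algebra over a regular ring is Gorenstein if and only if
all its fibres are. So it is enough to find one fibre of $\Lambda$ over $B$ which is not
Gorenstein. Take a point where $P$ and $Q$ have simple roots, exactly one of them
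common. Let $\widehat B$ be the completed local ring there, and let $\varpi$ be the local
coordinate given by the difference of the two roots that meet. The ring $A$ is \'etale
over $B$ at this point, so $\widehat B\otimes_BA$ is a product of copies of $\widehat B$.
Likewise $\widehat B\otimes_BD$ is a product of copies of $\widehat B/\varpi$, permuted
freely by $\sigma$. By (\ref{eq:Lambda}), $\widehat B\otimes_B\Lambda$ has a direct
factor
\[
\{(f_1,\dots,f_\ell)\in\widehat B^{\ell}:\ f_1\equiv\dots\equiv f_\ell\bmod\varpi\}.
\]
A basis of this factor consists of $1$ and of $\varpi$ times $\ell-1$ of the coordinate
idempotents. Its closed fibre is thus a local algebra whose maximal ideal has square zero
and dimension $\ell-1\geq2$. Such an algebra is not Gorenstein. \qed

{\em Remark:} by (\ref{eq:centre}) and $(*)$, the centre $\tZ$ of the even subalgebra is
the normalization of $Z(\cV)$. Two of its points $(g,a,b)$ give the same central
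character of $\cV$ exactly when they have the same $g$ and the same rational function
$a/b$.

\section{The case of $\cU_q(sl(m|n))$\label{sect:sl}}

For $m\neq n$ we use the simply connected form $\cU_q(sl(m|n))=\cU/(\kappa-1)$, as is
done for $sl(N)$ in \cite{AB}.

\begin{prop}
The centre of $\cU_q(sl(m|n))$ is $Z(\cU)/(\kappa-1)$. At even order, a presentation is
obtained by putting $\kappa=1$ in Theorem \ref{th:even}. At odd order, it is obtained from
Theorem \ref{th:main} by putting $\kappa^\ell=1$ in $\ZF$ and adding the relation
\[
\sum_{j=0}^nQ_j\,\cC_{m-n+(n-j)\ell}=(-1)^{m-n}q^{n(n-1)-m(m-1)}Q_n .
\]
\end{prop}

\pf Grade $\cU$ by $\ZZ$, with the $K_i$ in degree one and the $e_i,f_i$ in degree zero.
Then $\kappa$ is a central unit of degree $m-n\neq0$. The quotient is graded by
$\ZZ/(m-n)$, and each component of $\cU$ maps bijectively onto a component of the quotient.
So homogeneous central elements lift to central elements, and the first assertion follows.
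At odd order, the ideal $(\kappa-1)$ is generated by $\kappa^\ell-1$ and $\kappa^2-1$. The
displayed relation is $\kappa^2=1$, by (\ref{eq:xy}) and (\ref{eq:ber}). \qed

Let us compare with \cite{AAB}, where $(m,n)=(2,1)$ and the order is odd. Put
$k_i=K_iK_{i+1}^{-1}$ and $z_i=k_i^\ell$. Then $y_1=k_1^2k_2^4$, and the Casimir operators
$\widehat\cC_p$ of that paper have eigenvalues $q\,y_1^{p-2}\Delta$. Hence
\[
R(u)=1-q^{-2}u+q^{-1}\sum_{p\geq1}\widehat\cC_pu^p,\qquad Q(z)=1-z_1^2z_2^4\,z .
\]
The subsets with one element give $\widehat\cC_{p+\ell}=z_1^2z_2^4\,\widehat\cC_p$. Through
Lemma \ref{lem:minors}, those with two elements give
$\widehat\cC_{p_1}\widehat\cC_{p_2}=\widehat\cC_{p_3}\widehat\cC_{p_4}$ for
$p_1+p_2=p_3+p_4$. The coefficient of $u^\ell$ in (\ref{eq:R2}) reads
\[
1+[u^\ell]\prod_{s\in\ZZ/\ell}R(\zeta^su)
=(1-z_2^2)(1-z_1^2z_2^2)-(q-q^{-1})^{2\ell}z_1z_2^2\,f_1^\ell e_1^\ell .
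\]
Up to the normalization of the Casimir operators and of $f_1^\ell e_1^\ell$, this is the
relation of degree $\ell$ found in \cite{AAB}.

\appendix
\section{Root vectors}

We use the following relations from \cite{Zh}. Odd root vectors have square zero. For
$a<b<d$,
\begin{gather*}
E_{ab}E_{bd}-q_b^{-1}E_{bd}E_{ab}=E_{ad},\\
E_{ab}E_{ad}=\pm q_aE_{ad}E_{ab},\qquad E_{ad}E_{bd}=\pm q_dE_{bd}E_{ad},
\end{gather*}
with a minus sign when both factors are odd. For four distinct indices with $a<c$, the
bracket $[E_{ab},E_{cd}]$ equals $\pm(q-q^{-1})E_{ad}E_{cb}$ if $c<b<d$, and is zero
otherwise. Furthermore,
\[
[E_{ab},F_{ab}]=\frac{K_aK_b^{-1}-K_a^{-1}K_b}{q_a-q_a^{-1}} .
\]
For $b>a+1$, the bracket $[E_{ab},f_k]$ is a multiple of $E_{a+1,b}K_a^{-1}K_{a+1}$ if
$k=a$, a multiple of $E_{a,b-1}K_{b-1}K_b^{-1}$ if $k=b-1$, and zero otherwise. The
relations for the $F_{ab}$ follow from the antiautomorphism that exchanges $E_{ab}$ with
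$F_{ab}$ and inverts $q$ and the $K_i$.

\begin{lemma}\label{lem:powers}
The $\ell$-th powers of the even root vectors commute with the generators of $\cU$ up to
sign. The entries of $X^\pm$ are central elements of $\cV$.
\end{lemma}

\pf Let $E=E_{ij}$ be even, and let $w$ be $e_k$ or $f_k$. If $E=e_k$ and $w=f_k$, the
$\cU_q(sl(2))$ relations give $[E^\ell,w]=0$. In all other cases the relations above have
the form $Ew=c\,wE+w'$, with $Ew'=c\,\zeta^{\pm1}w'E$ and $c\in\{1,q,q^{-1}\}$. Hence
$E^\ell w=c^\ell wE^\ell$.

Put $s_k=\delta_{ki}+\delta_{kj}$. We find that $E_{ij}^\ell$ commutes with $e_k$, $f_k$,
$K_k$ up to the factors $\eta^{s_k+s_{k+1}}$, $1$, $\eta^{s_k}$ respectively. The same holds
for $F_{ij}^\ell$ with $e_k$ and $f_k$ exchanged. Up to non-zero scalars,
\[
X^+_{ij}=E_{ij}^\ell\,(K_{i+1}\cdots K_j)^{-\ell},\qquad
X^-_{ji}=F_{ij}^\ell\,(K_i^{-1}K_{i+1}\cdots K_{j-1})^\ell ,
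\]
and both have degree zero. The two monomials in the $K$'s commute with $e_k$ and $f_k$ up
to $\eta^{s_k}$ and $\eta^{s_{k+1}}$ respectively. So all signs cancel on the generators
$K_k^{\pm2}$, $e_kK_{k+1}$, $K_kf_k$ of $\cV$. The diagonal entries $1$ and $K_i^{-2\ell}$
are clearly central. \qed

Give $F_{ab}$ the filtration degree $(b-a)(2N-b+a)$. This is a strictly concave function of
$b-a$, so the extra terms in the relations above have lower degree. In the associated graded
algebra the $F_{ab}$ therefore commute up to non-zero scalars. In particular, they may be
taken in any order in the PBW basis. The same holds for the $E_{ab}$.

\begin{lemma}\label{lem:pairing}
Consider either the algebra generated by the odd $F_{ab}$, with $s=1$, or the algebra
generated by the even $F_{ab}$ modulo their $\ell$-th powers, with $s=\ell-1$. The ordered
monomials with exponents at most $s$ form a basis. Let $F_*$ be the monomial with all
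exponents equal to $s$. For every non-zero element $w$, homogeneous for the root lattice,
there is a monomial $w'$ such that $w'w$ is a non-zero multiple of $F_*$.
\end{lemma}

\pf The first assertion follows from the relations, the PBW basis and Lemma
\ref{lem:powers}. Choose a monomial of highest filtration degree in $w$, and let $w'$ have
the complementary exponents. In the associated graded algebra, $w'w$ is a non-zero multiple
of $F_*$. Since $F_*$ is the only basis monomial of its weight, the same is true in the
algebra itself. \qed

Order the odd positive roots as
\[
(m,m+1),\ (m-1,m+1),\ \dots,\ (1,m+1),\ (m,m+2),\ \dots,\ (1,N).
\]
Order the even positive roots by a reduced expression of the longest element of
$\mathfrak S_m\times\mathfrak S_n$. In either list $\beta_1,\dots,\beta_k$, every initial
segment is the inversion set of a permutation. So for each initial segment there is a linear
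form which is negative on it and positive on all the other positive roots.

\begin{lemma}\label{lem:refl}
In the odd case, let $v$ generate a Verma module of the superalgebra, with $q$ indeterminate
and $s=1$. In the even case, let $v$ generate a Verma module over $\cU_0$ modulo the images
of the $F_{ab}^\ell$, with $s=\ell-1$. Put $v_0=v$ and $v_j=F_{\beta_j}^sv_{j-1}$. Let
$\lambda_j$ be the eigenvalue of $K_aK_b^{-1}$ on $v_{j-1}$, where $\beta_j=(a,b)$. Then
\[
E_{\beta_j}^sv_j=\prod_{i=1}^s\frac{q^i-q^{-i}}{q-q^{-1}}\cdot
\frac{q_a^{1-i}\lambda_j-q_a^{i-1}\lambda_j^{-1}}{q_a-q_a^{-1}}\ \,v_{j-1}.
\]
Hence $E_{\beta_1}^s\cdots E_{\beta_k}^sF_{\beta_k}^s\cdots F_{\beta_1}^s$ acts on $v$ by
the product of these scalars, which is non-zero for generic highest weight.
\end{lemma}

\pf Grade the module by the root lattice, with $v$ in degree zero. Its weights are
$-\sum n_\beta\beta$, with $n_\beta\geq0$ for all positive roots and $n_{\beta_i}\leq s$.
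Take the linear form attached to $\beta_1,\dots,\beta_{j-1}$. Among these weights, it is
largest on the weight of $v_{j-1}$, and it is positive on $\beta_j$. Therefore
$E_{\beta_j}v_{j-1}=0$. The formula now follows from the expression for
$[E_{ab},F_{ab}]$. \qed

\end{document}
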